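\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of Global Well-Posedness for the Compressible Navier-Stokes Equations on Multi-Connected Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Jiang and Li proved that the two-dimensional compressible Navier-Stokes equations with bulk viscosity $\rho^\beta$, $\beta>4/3$, have global strong solutions on multi-connected domains under Navier-slip boundary conditions, for large data with vacuum. They also showed that the density is bounded uniformly in time and that the solution decays exponentially. We give a short proof of this theorem, valid in the range $\beta>1$ recently reached by Fan, Jiang, Li and L\"u. It needs no commutator and no integrability of the density beyond the basic energy. The pressure is bounded trivially, and the resulting loss is absorbed by the damping along particle paths. We also classify the steady states by an elementary argument.
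\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set whose boundary consists of $k\ge2$ disjoint smooth simple closed curves. On $\Omega$ we consider the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda)\dv u\big),
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$. Here $\mu>0$ is constant, $P=\rho^\gamma$ with $\gamma>1$, and $\lambda=\rho^\beta$ with $\beta>0$. The initial and boundary conditions are
\begin{gather}
\rho(\cdot,0)=\rho_0,\qquad \rho u(\cdot,0)=\rho_0u_0,\label{ic}\\
u\cdot n=0,\qquad \curl u=-Ku\cdot n^\perp\quad\text{on }\partial\Omega,\label{bc}
\end{gather}
where $n$ is the outer unit normal, $n^\perp=(n_2,-n_1)$, $\curl u=\partial_2u_1-\partial_1u_2$, and $K\ge0$ is smooth. A steady state is a time-independent solution of \eqref{ns} and \eqref{bc} with the same mass as $\rho_0$.

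Vaigant and Kazhikhov \cite{VK} introduced this model and solved it globally, for large data, when $\beta>3$. Jiu, Wang and Xin \cite{JWX} allowed vacuum, and Huang and Li \cite{HL} reached $\beta>4/3$ on the torus. Simply connected domains were treated by Fan, Li and Li \cite{FLL}, and the large time behaviour there by Fan, Li and Wang \cite{FLW}. Fan, Jiang and Li \cite{FJL} then passed to multi-connected domains. Their proof combines conformal mappings and cancellations in the Green's function with the uniform $L^p$ bounds for the density from \cite{FLW}.

The closest work to ours is by Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2}. They cover a class of viscosities containing $\rho^\beta$ for all $\beta>1$, and \cite{FJLL1} allows domains with holes. They avoid Green's functions by interpolating the effective viscous flux between two logarithmic energy estimates. Their argument still starts from high moments of the density, obtained from a commutator estimate and Trudinger's inequality. For bounds independent of time, \cite{FJLL2} adds estimates for the tails of the density and a space-time estimate for the pressure. The endpoint $\beta=1$ has since been treated on the torus \cite{FHL} and in the plane \cite{LLY}.

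The purpose of this paper is to show that, for $\beta>1$, all these preliminary estimates on the density and the pressure can be omitted.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, omit the measures in integrals, and set
\begin{gather*}
\dot f=f_t+u\cdot\nabla f,\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad \hat\rho=\frac1{|\Omega|}\io\rho_0,\\
\nu=2\mu+\rho^\beta,\qquad d=\dv u,\qquad \omega=\curl u.
\end{gather*}
A field $v$ is called tangent if $v\cdot n=0$ on $\partial\Omega$. The first result is the classification of steady states in \cite[Theorem 1.1]{FJL}. We identify $x$ with $z=x_1+ix_2$.

\begin{theorem}\label{T1}
Let $(\rho,u)$ be a smooth steady state.

$\mathrm{a)}$ If $K\not\equiv0$, then $(\rho,u)=(\hat\rho,0)$.

$\mathrm{b)}$ If $K\equiv0$ and $\Omega$ is bounded by two circles with the same centre $z_0$, the steady states without vacuum are
\begin{equation}\label{vortex}
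u_1-iu_2=\frac{iC_1}{z-z_0},\qquad
\rho^{\gamma-1}=\frac{\gamma-1}{\gamma}\Big(C_2-\frac{C_1^2}{2|z-z_0|^2}\Big),
\end{equation}
with real $C_1,C_2$ such that $\rho$ is positive and has the prescribed mass.

$\mathrm{c)}$ If $K\equiv0$, $\Omega$ is not of this form, and $\rho>0$, then $(\rho,u)=(\hat\rho,0)$.
\end{theorem}

The main result contains \cite[Theorem 1.2]{FJL}, where $\beta>4/3$.

\begin{theorem}\label{T2}
Assume that $K\not\equiv0$, $\beta>1$ and $\gamma>1$. Let $0\le\rho_0\in W^{1,q}$ with $q>2$, and let $u_0\in H^1$ be tangent. Then \eqref{ns}--\eqref{bc} has a unique global strong solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(\Omega\times(0,T)).
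\end{cases}
\end{equation}

1) There is a constant $\mathbf C$, depending only on $\Omega,K,\mu,\beta,\gamma$ and an upper bound for $\|\rho_0\|_\infty+\|u_0\|_{H^1}$, such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|\rho(t)\|_\infty\le\mathbf C.
\end{equation}

2) For $1\le p<\infty$ there are $\mathbf C',\alpha>0$, depending also on $p$ and $\hat\rho$, such that
\begin{equation}\label{decay}
\|\rho(t)-\hat\rho\|_p+\|\nabla u(t)\|_p\le\mathbf C'e^{-\alpha t},\qquad t\ge1.
\end{equation}
\end{theorem}

\begin{remark}
The range $\beta>1$ is due to \cite{FJLL1}, which also treats viscosities that we do not. What is new here is the proof. It takes no estimate for \eqref{ns} from the papers above, and relies only on the classical results recalled in Section \ref{S2} and on standard compactness and transport theory.
\end{remark}

\begin{remark}
The statement in \cite{FJL} leaves the dependence on $K$ implicit and does not list $\hat\rho$ among the parameters of $\alpha$. The dependence on $\hat\rho$ cannot be removed; see Remark \ref{Rmass}.
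\end{remark}

We now describe the proof. Let $R$ be the maximum of the density, and $F$ the effective viscous flux. Along a particle path,
\begin{equation}\label{path}
\frac{d}{dt}\Big(2\mu\log\rho+\frac{\rho^\beta}\beta\Big)+P=P_*(t)-F,
\end{equation}
where $P_*$ is a bounded function of time. There are two points.

\textit{1. The pressure needs no estimate.} The natural energy for $F$ differs from the viscous dissipation by a term of size $\io P^2/\nu$. The moments of the density serve to control this term. We use only the trivial bound $\io P^2/\nu\le CN$, with $N=R^{(\gamma-\beta)_+}$, and obtain
\[
\int_{t_1}^{t_2}\|F\|_\infty\,dt\le CR^{1+2\eps}+CR^{1+2\eps}N\,(t_2-t_1)
\]
for small $\eps$. In \eqref{path}, the first term is beaten by $R^\beta$ and the second by the damping $R^\gamma$. For this to work, no power of $N$ and no factor growing with time may enter the first logarithmic estimate. We achieve this by normalizing $F$ so that $\io F/\nu=0$, and by eliminating $P$ from the error terms. The same normalization gives the exponential decay directly.

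\textit{2. Only one estimate has to be sharp.} The estimate for the acceleration may lose any power of $R$, so elliptic estimates in $L^2$ and $L^4$ suffice for the density bound. A time weight built from the solution makes that estimate valid down to $t=0$, and no separate study of an initial layer is needed.

The following ideas are borrowed. Estimates for $\dot u$ go back to Hoff \cite{Hoff}, and the first logarithmic estimate to Desjardins \cite{Des} and Huang and Li \cite{HL}. Inequality \eqref{des} is a variant of one in \cite{Des}. The second logarithmic estimate and the interpolation of $\|F\|_\infty$ between three norms are from \cite{FJLL1,FJLL2}. The tangent correction of $\dot u$ and the stress form of its equation are in \cite{FJLL1}, and the boundary identities in Cai and Li \cite{CL}. Pressure damping is used in \cite{Zl,Per,FLW}. Fan, Huang and Lei \cite{FHL} also keep $\io P^2/\nu$ in the energy and use the damping when this term dominates. They do so on finite time intervals, after a commutator estimate for $\|\rho\|_2$.

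Section \ref{S2} lists the tools, and Section \ref{S3} proves Theorem \ref{T1}. The a priori estimates occupy Section \ref{S4}, and Section \ref{S5} completes the proof of Theorem \ref{T2}.

\section{Elementary estimates}\label{S2}

Extend $n$ and $K$ smoothly to $\overline\Omega$, and put $\tau=n^\perp$, $v_\tau=v\cdot\tau$, $\partial_\tau=\tau\cdot\nabla$. Since $\Delta u=\nabla d+\nabla^\perp\omega$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\nabla(\nu d-P)+\mu\nabla^\perp\omega .
\end{equation}
By \eqref{bc}, every tangent $v\in H^1$ therefore satisfies
\begin{equation}\label{weak}
\io\rho\dot u\cdot v+\io\big((\nu d-P)\dv v+\mu\omega\curl v\big)+\mu\ib Ku\cdot v=0.
\end{equation}
Also $\partial_\tau f_2=-n\cdot\nabla^\perp f_2$ on $\partial\Omega$, so the divergence theorem gives
\begin{equation}\label{tang}
\Big|\ib f_1\,\partial_\tau f_2\Big|=\Big|\io\nabla f_1\cdot\nabla^\perp f_2\Big|\le\|\nabla f_1\|_2\|\nabla f_2\|_2 .
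\end{equation}

We use the trace embedding $H^1(\Omega)\subset L^3(\partial\Omega)$ and the Sobolev and Gagliardo-Nirenberg inequalities \cite{GT,Nir}
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\qquad \|f\|_p\le C_p\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p}\qquad(2\le p<\infty),\label{gn}\\
\|f\|_\infty\le C_r\|f\|_2^{\delta}\|f\|_{W^{1,r}}^{1-\delta},\qquad \delta=\frac{r-2}{2r-2}\qquad(2<r<\infty).\notag
\end{gather}
For $2<r<4$, interpolate $W^{1,r}$ between $H^1$ and $W^{1,4}$ by H\"older's inequality. With $\vartheta=3\delta$, which is any number in $(0,1)$, this gives
\begin{equation}\label{three}
\|f\|_\infty\le C_\vartheta\|f\|_{H^1}^{1-\vartheta}\Big(\|f\|_2^{1/3}\|f\|_{W^{1,4}}^{2/3}\Big)^{\vartheta}.
\end{equation}

The next lemma is classical; see \cite{ADN,NS}, and \cite{Yud} for the growth of the constant.

\begin{lemma}\label{Lell}
Let $2\le p<\infty$ and $j\in\{0,1\}$. If $\Delta w=\dv f$ in $\Omega$ and $w=0$ on $\partial\Omega$, then $\|w\|_{W^{j+1,p}}\le C_p\|f\|_{W^{j,p}}$. If $v$ is tangent, then
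\begin{equation}\label{dc}
\|v\|_{W^{j+1,p}}\le C_p\big(\|\dv v\|_{W^{j,p}}+\|\curl v\|_{W^{j,p}}+\|v\|_2\big),
\end{equation}
and for $j=0$ one can take $C_p\le Cp$ in \eqref{dc}.
\end{lemma}

We need two known consequences, and include their proofs. The first is in \cite{FJL,FJLL1}, and the second is of Beale-Kato-Majda type \cite{BKM}.

\begin{lemma}
Let $v$ be tangent. If $K\not\equiv0$, then
\begin{equation}\label{coer}
\|v\|_{H^1}^2\le C\Big(\|\dv v\|_2^2+\|\curl v\|_2^2+\ib K|v|^2\Big).
\end{equation}
For $q>2$,
\begin{equation}\label{bkm}
\|\nabla v\|_\infty\le C_q\big(1+\|\dv v\|_\infty+\|\curl v\|_\infty+\|v\|_2\big)\log\big(e+\|v\|_{W^{2,q}}\big).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{coer} fails, \eqref{dc} and Rellich's theorem produce $v\ne0$ in $H^1$ with $\dv v=\curl v=0$, vanishing on a boundary arc where $K>0$. Extend $v$ by zero across this arc. Then $v_1-iv_2$ is holomorphic and vanishes on an open set, which is a contradiction.

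Averaging over $\Omega\cap B_r(x)$ and using Morrey's inequality, we have
\[
|\nabla v(x)|\le Cr^{-2/p}\|\nabla v\|_p+Cr^{1-2/q}\|v\|_{W^{2,q}},\qquad 0<r\le1.
\]
Take $r^{1-2/q}=(e+\|v\|_{W^{2,q}})^{-1}$ and $p=2+\log(1/r)$. Then \eqref{dc} gives \eqref{bkm}.
\end{proof}

Finally, we recall the classical local theory for positive density \cite{Sol,SS}, on which \cite{FLL,FJL} also rely.

\begin{lemma}\label{Lloc}
Let $\rho_0,u_0\in H^2$, with $\inf\rho_0>0$ and $u_0$ satisfying \eqref{bc}. Then \eqref{ns}--\eqref{bc} has a unique solution on some interval $[0,T_0]$, with $\rho>0$ and
\begin{gather*}
\rho,u\in C([0,T_0];H^2),\quad \rho_t\in C([0,T_0];H^1),\quad u\in L^2(0,T_0;H^3),\\
u_t\in C([0,T_0];L^2)\cap L^2(0,T_0;H^1),\quad \sqrt t\,u_t\in L^2(0,T_0;H^2),\quad \sqrt t\,u_{tt}\in L^2(0,T_0;L^2).
\end{gather*}
The time $T_0$ depends on the data only through bounds for $\|\rho_0\|_{H^2}$, $\|u_0\|_{H^2}$ and $\|1/\rho_0\|_\infty$.
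\end{lemma}

\section{Stationary systems on multi-connected domains}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
The equation $\dv(\rho u)=0$ gives $u\cdot\nabla P=-\gamma Pd$. Integrating, we find $\io Pd=\gamma\io Pd$, so $\io Pd=0$. Also $\io\rho(u\cdot\nabla u)\cdot u=0$. Thus \eqref{weak} with $v=u$ yields
\[
d=\omega=0,\qquad \ib K|u|^2=0 .
\]
If $K\not\equiv0$, then $u=0$ by \eqref{coer}. Hence $\nabla P=0$, and a) follows.

Let $K\equiv0$ and $\rho>0$. Given $d=\omega=0$, the system is equivalent to
\begin{equation}\label{bern}
u\cdot\nabla\rho=0,\qquad \frac{|u|^2}2+\frac{\gamma}{\gamma-1}\rho^{\gamma-1}=C_2 .
\end{equation}
In particular $u\cdot\nabla|u|^2=0$, and $u\equiv0$ implies $\rho=\hat\rho$. Suppose that $u\not\equiv0$. The function $f=u_1-iu_2$ is holomorphic and $u\cdot\nabla f=\bar ff'$. On the connected set $\{f\ne0\}$ we therefore have
\[
0=u\cdot\nabla|f|^2=2\operatorname{Re}(\bar f^2f')=-2|f|^4\operatorname{Re}\,(1/f)'.
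\]
So $(1/f)'$ is an imaginary constant. It is not zero, because a nonzero constant field is not tangent. Hence $f=iC_1/(z-z_0)$ with $C_1\ne0$ real and $z_0\notin\overline\Omega$.

This field never vanishes and is orthogonal to $z-z_0$. Since it is tangent, each boundary curve is a circle with centre $z_0$, and $\Omega$ is an annulus. This proves c). On such an annulus \eqref{bern} gives \eqref{vortex}. Conversely, \eqref{vortex} satisfies $d=\omega=0$, \eqref{bc} and \eqref{bern}, which proves b).
\end{proof}

\section{A priori estimates}\label{S4}

From now on $K\not\equiv0$ and $\beta,\gamma>1$. In this section $(\rho,u)$ is a solution on $[0,T]$ with the regularity of Lemma \ref{Lloc}, which justifies all the computations. Constants $C,c>0$ have the same dependence as $\mathbf C$ in Theorem \ref{T2}. In particular they do not depend on $T$ or on $\inf\rho_0$. The letter $\kappa$ denotes an exponent depending only on $\beta$ and $\gamma$, which may increase from line to line. We fix
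\[
\eps=\tfrac14\min\{1,\beta-1,\gamma-1\},\qquad R=\max\Big\{1,\max_{\overline\Omega\times[0,T]}\rho\Big\},\qquad N=R^{(\gamma-\beta)_+}.
\]

Define the effective viscous flux by
\begin{equation}\label{F}
F=\nu d-P+P_*(t),\qquad P_*=\io\frac P\nu\Big/\io\frac1\nu,\qquad\text{so that}\quad \io\frac F\nu=0 .
\end{equation}
Since $\io\dv v=0$ for tangent $v$, we may replace $\nu d-P$ by $F$ in \eqref{mom} and \eqref{weak}. Define the corrected acceleration by
\[
a=\dot u+Q,\qquad Q=(u_iu_j\partial_in_j)\,n .
\]
The derivative $\partial_t+u\cdot\nabla$ acts along the boundary, and applying it to $u\cdot n=0$ shows that $a$ is tangent. Moreover $a_\tau=\dot u\cdot\tau$ on $\partial\Omega$. We work with
\begin{gather*}
A^2=\io(\nu d^2+\mu\omega^2)+\mu\ib K|u|^2,\qquad
Y=\io\Big(\frac{F^2}\nu+\mu\omega^2\Big)+\mu\ib K|u|^2,\\
W=Y+N,\qquad B=\|\sqrt\rho\,a\|_2,\qquad D=\|a\|_{H^1}.
\end{gather*}

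\subsection{A priori estimates (I): uniform estimates}

We begin with what the basic energy gives.

\begin{lemma}\label{L1}
We have $\io P\le C$, $0\le P_*\le C$, $\io\nu^{-1}\ge c$, and
\begin{equation}\label{basic}
\int_0^TA^2\,dt\le C,\qquad \|u\|_{H^1}\le CA,\qquad A^2\le CW,\qquad 1\le W\le 2A^2+CN .
\end{equation}
\end{lemma}

\begin{proof}
Mass is conserved, and \eqref{weak} with $v=u$ gives
\begin{equation}\label{energy}
\frac d{dt}\io\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)+A^2=0 .
\end{equation}
This bounds $\io P$ and $\int_0^TA^2dt$, while \eqref{coer} gives $\|u\|_{H^1}\le CA$. On at least half of $\Omega$ we have $\rho\le2\hat\rho$, so $\io\nu^{-1}\ge c$ and $P_*\le C$. Since $P_*$ minimizes $s\mapsto\io(P-s)^2/\nu$, and $P/\nu\le CN$,
\[
\io\frac{(P-P_*)^2}\nu\le\io\frac{P^2}\nu\le CN\io P\le CN .
\]
The comparison of $A^2$ and $W$ now follows from \eqref{F}.
\end{proof}

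For the elliptic estimates we abbreviate
\[
G=(F,\omega),\qquad g=|u|+|\nabla u|,\qquad h=g+|F|/\nu,\qquad H=R^{1/2}B+RA\sqrt W .
\]
Note that $A\le H$, $\|g\|_2\le CA$ and $\|h\|_2\le C\sqrt W$.

\begin{lemma}\label{L2}
For $2\le p<\infty$ and $j\in\{0,1\}$,
\begin{equation}\label{G}
\|G\|_{W^{j+1,p}}\le C_p\big(\|\rho\dot u\|_{W^{j,p}}+\|u\|_{W^{j+1,p}}\big).
\end{equation}
Moreover,
\begin{equation}\label{h}
\|G\|_2\le CR^{\beta/2}\sqrt W,\qquad \|G\|_{H^1}\le CH,\qquad \|h\|_4^2\le CR^{\beta+\gamma}\sqrt W\,H .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mom} and \eqref{bc}, $\mu\Delta\omega=\curl(\rho\dot u)$, and $\omega+Ku_\tau$ vanishes on $\partial\Omega$. Lemma \ref{Lell} applied to $\omega+Ku_\tau$ bounds $\omega$, and then \eqref{mom} bounds $\nabla F$. The mean $\hat F$ of $F$ satisfies $\hat F\io\nu^{-1}=\io(\hat F-F)/\nu$, so $|\hat F|\le C\|\nabla F\|_2$. This proves \eqref{G}.

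The first bound in \eqref{h} follows from $\nu\le CR^\beta$. The second follows from \eqref{G} and $\|\rho\dot u\|_2\le R^{1/2}B+CRA^2\le CH$. By \eqref{gn}, we get $\|G\|_4^2\le CR^{\beta/2}\sqrt WH$.

Next, $|d|\le C(|F|+R^\gamma)$. Hence $d^4\le Cd^2(F^2+R^{2\gamma})$, and so $d^4\le C(F^4+R^{2\gamma}d^2)$. Now \eqref{dc} gives $\|h\|_4^2\le C(\|G\|_4^2+R^\gamma A+A^2)$, which proves the last bound.
\end{proof}

The next estimate is the only one in which the power of $R$ matters.

\begin{lemma}\label{L3}
We have
\begin{equation}\label{first}
Y'+B^2\le CR^{1+\eps}A^2W,\qquad \sup_{[0,T]}\log W+\int_0^T\frac{B^2}W\,dt\le CR^{1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla Q|\le Cg^2$, commuting $\nabla$ with the material derivative gives $\dot d=\dv a+O(g^2)$ and $\dot\omega=\curl a+O(g^2)$. Also $\dot\nu=-\beta\rho^\beta d$ and $\dot P=-\gamma Pd$. In the last formula we substitute $P=\nu d-F+P_*$, which removes the pressure:
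\begin{equation}\label{dots}
\dot F=\nu\dv a+P_*'+O\big(\nu g(1+h)\big),\qquad \dot\omega=\curl a+O(g^2).
\end{equation}
We apply the formula $\frac d{dt}\io f=\io(\dot f+fd)$. The term with $P_*'$ vanishes by \eqref{F}, and we obtain
\[
\frac12\frac d{dt}\io\Big(\frac{F^2}\nu+\mu\omega^2\Big)\le\io(F\dv a+\mu\omega\curl a)+C\io|G|\,g(1+h).
\]
On the boundary $u\cdot u_t=u\cdot a-u_\tau^2\partial_\tau u_\tau$, so
\[
\frac12\frac d{dt}\ib K|u|^2=\ib Ku\cdot a+\frac13\ib u_\tau^3\,\partial_\tau K\le\ib Ku\cdot a+CA^3 .
\]
Add these and use \eqref{weak} with $v=a$. Since $\io\rho\dot u\cdot a\ge B^2-CR^{1/2}BA^2$, we find
\[
\frac12Y'+B^2\le C\io|G|\,g(1+h)+CR^{1/2}BA^2+CA^3\le C\io|G|gh+CA\sqrt WH .
\]
For $0<\delta<1/4$, H\"older's inequality, \eqref{gn} and \eqref{h} give
\begin{align*}
\io|G|gh&\le\|G\|_{1/\delta}\,\|g\|_2\,\|h\|_2^{1-4\delta}\|h\|_4^{4\delta}\\
&\le C_\delta\big(R^{\beta}W\big)^{\delta}H^{1-2\delta}\,A\,W^{1/2-2\delta}\big(R^{\beta+\gamma}\sqrt WH\big)^{2\delta}
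=C_\delta R^{(3\beta+2\gamma)\delta}A\sqrt WH .
\end{align*}
Choose $(3\beta+2\gamma)\delta=\eps/2$. Then
\[
\frac12Y'+B^2\le CR^{\eps/2}A\sqrt W\big(R^{1/2}B+RA\sqrt W\big)\le\frac12B^2+CR^{1+\eps}A^2W .
\]
This is the first claim. For the second, divide by $W$ and integrate, using $W'=Y'$, \eqref{basic} and $W(0)\le CN$.
\end{proof}

For the acceleration we introduce
\[
\sigma(t)=\min\Big\{1,\int_0^tW\,ds\Big\},\qquad Z=\sigma B^2+W^2 .
\]
Thus $\sigma\ge\min\{1,t\}$ and $0\le\sigma'\le W$.

\begin{lemma}\label{L4}
We have
\begin{equation}\label{second}
\sup_{[0,T]}\log Z+\int_0^T\frac{\sigma D^2}Z\,dt\le CR^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the matrix with $Jv=(v_2,-v_1)$, and put $S=FI+\mu\omega J$. Then \eqref{mom} reads $\rho\dot u_i=\partial_jS_{ij}$. Applying $\partial_t+\dv(u\,\cdot\,)$ gives
\[
\rho(\dot a-\dot Q)_i=\partial_j\Sigma_{ij},\qquad \Sigma=\dot S+SM,\qquad M_{lj}=d\,\delta_{lj}-\partial_lu_j .
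\]
Multiplying by $a$ and integrating, we obtain
\begin{equation}\label{Bid}
\frac12(B^2)'+\io\Sigma_{ij}\partial_ja_i=\ib a\cdot\Sigma n+\io\rho\dot Q\cdot a .
\end{equation}

We have $|SM|\le C\nu gh$ and $\io\dv a=0$. Hence \eqref{dots} yields
\[
\io\Sigma_{ij}\partial_ja_i\ge\io\big(\nu(\dv a)^2+\mu(\curl a)^2\big)-CR^\beta\big(A+\|h\|_4^2\big)D .
\]

On the boundary we have $a=a_\tau\tau$, $Mn=-J\partial_\tau u$ and $n\cdot\partial_\tau u=-u\cdot\partial_\tau n$. Therefore
\[
a\cdot\Sigma n=a_\tau\big(\mu\dot\omega+F\,u\cdot\partial_\tau n+\mu\omega\,\partial_\tau u_\tau\big).
\]
The condition $\omega=-Ku_\tau$ gives $\dot\omega=-Ka_\tau+O(|u|^2)$ and $\omega\,\partial_\tau u_\tau=-\frac12K\partial_\tau|u|^2$. By the trace embedding and \eqref{tang},
\[
\ib a\cdot\Sigma n\le-\mu\ib K|a|^2+C\big(A^2+AH+\|h\|_4^2\big)D .
\]

Finally $|\dot Q|\le C(|u||a|+|u|^3)$, so the last term of \eqref{Bid} is at most $CR^{1/2}BA(D+A^2)$.

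Insert these three bounds into \eqref{Bid}. Using \eqref{coer} for $a$, together with \eqref{h} and $A\le C\sqrt W$, we get
\[
\frac12(B^2)'+cD^2\le CR^\kappa\sqrt WHD+CWH^2 .
\]
By Young's inequality and the definition of $H$,
\[
(B^2)'+cD^2\le CR^\kappa W^2\Big(\frac{B^2}W+A^2\Big).
\]
Now $\sigma'B^2\le WB^2$, and $(W^2)'\le CR^2W^2A^2$ by \eqref{first}. Since $W^2\le Z$, it follows that
\[
Z'+c\sigma D^2\le CR^\kappa Z\Big(\frac{B^2}W+A^2\Big).
\]
Divide by $Z\ge1$ and integrate, using $Z(0)=W(0)^2$, \eqref{basic} and \eqref{first}.
\end{proof}

These two lemmas control the flux.

\begin{lemma}\label{L5}
For $0\le t_1<t_2\le T$,
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\|F\|_\infty\,dt\le CR^{1+2\eps}\big(1+N(t_2-t_1)\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. A bound with an arbitrary power of $R$.} Put $\Gamma=W+B^2/W+\sigma D^2/Z$. By \eqref{basic}, \eqref{first} and \eqref{second},
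\begin{equation}\label{Gam}
\int_{t_1}^{t_2}\Gamma\,dt\le CR^\kappa(1+t_2-t_1).
\end{equation}
By definition, $\sigma B^2\le Z\le W\Gamma$ and $\sigma D^2\le Z\Gamma$. For $m\ge2$, H\"older's inequality and \eqref{gn} give
\begin{equation}\label{des}
\io\rho|a|^4\le B^{2-2/m}\Big(\io\rho|a|^{2m+2}\Big)^{1/m}\le CRm\,B^{2-2/m}D^{2+2/m},
\end{equation}
with $C$ independent of $m$. Hence $\sigma^2\io\rho|a|^4\le CRmZ^2\Gamma^{1+1/m}$.

At each time take $m=2+\log Z$. Then $m\le CR^\kappa$ by \eqref{second}, and
\[
Z^2\le eZ^{2-1/m}\le eW^2\Gamma^{2-1/m}.
\]
It follows that $\sigma^2\|\rho a\|_4^4\le CR^\kappa W^2\Gamma^3$. The quantities
\[
\|\rho Q\|_4^4\le CR^4W^4,\qquad \|u\|_{W^{1,4}}^4\le CR^\kappa WH^2\le CR^\kappa W^2\Gamma
\]
are also at most $CR^\kappa W^2\Gamma^3$, because $1\le W\le\Gamma$. So \eqref{G} gives $\|F\|_{W^{1,4}}^4\le CR^\kappa\sigma^{-2}W^2\Gamma^3$. Combining this with $\|F\|_2^2\le CR^\beta W$, we obtain
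\[
\Lambda:=\|F\|_2^{1/3}\|F\|_{W^{1,4}}^{2/3}\le CR^\kappa\sigma^{-1/3}(W\Gamma)^{1/2}\le CR^\kappa\big(\Gamma+\sigma^{-2/3}W\big).
\]
As long as $\sigma<1$ we have $\sigma'=W$. Therefore $\int_{t_1}^{t_2}\sigma^{-2/3}W\,dt\le3+\int_{t_1}^{t_2}W\,dt$, and \eqref{Gam} yields
\begin{equation}\label{Lam}
\int_{t_1}^{t_2}\Lambda\,dt\le CR^{\kappa_0}(1+t_2-t_1)
\end{equation}
for some $\kappa_0=\kappa_0(\beta,\gamma)>0$.

\textit{Step 2. Interpolation.} Apply \eqref{three} with $\kappa_0\vartheta/(1-\vartheta)=\eps$. By Young's inequality and \eqref{h},
\[
\|F\|_\infty\le CR^\eps H+R^{-\kappa_0}\Lambda\le CR^\eps\Big(\frac{B^2}W+RW\Big)+R^{-\kappa_0}\Lambda .
\]
Integrate, and use \eqref{first}, \eqref{Lam} and $\int_{t_1}^{t_2}W\,dt\le C+CN(t_2-t_1)$.
\end{proof}

We can now bound the density.

\begin{lemma}\label{L6}
We have $R\le C$. Consequently,
\begin{equation}\label{unif}
\sup_{[0,T]}\big(W+\|u\|_{H^1}+\min\{1,t\}B^2\big)+\int_0^T\big(B^2+\min\{1,t\}D^2\big)\,dt\le C,
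\end{equation}
and for $2\le p<\infty$,
\begin{equation}\label{cons}
\|G\|_{H^1}\le C(A+B),\qquad \|u\|_{W^{1,p}}\le C_p(1+B).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $R>\max\{1,2\|\rho_0\|_\infty\}$. Take a particle path on which $\rho=R$ at some time $t_2$. Let $t_1<t_2$ be the last earlier time at which $\rho=R/2$ on this path. The continuity equation and \eqref{F} give \eqref{path}. Integrating it over $[t_1,t_2]$, where $P\ge(R/2)^\gamma$, and using \eqref{flux}, we find
\[
R^\beta+R^\gamma(t_2-t_1)\le CR^{1+2\eps}+CR^{1+2\eps}N(t_2-t_1).
\]
Our choice of $\eps$ ensures that $R^{1+2\eps}\le R^{\beta-2\eps}$ and $R^{1+2\eps}N\le R^{\gamma-2\eps}$. The right side is thus at most $CR^{-2\eps}$ times the left side. Hence $R\le C$.

Now \eqref{unif} follows from \eqref{first} and \eqref{second}. The bounds \eqref{cons} follow from \eqref{h}, \eqref{dc} and $|d|\le C(1+|F|)$.
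\end{proof}

\begin{lemma}\label{L7}
The decay estimate \eqref{decay} holds for $1\le t\le T$. Its constants depend only on $p$, a positive lower bound for $\hat\rho$, and the quantities determining $\mathbf C$.
\end{lemma}

\begin{proof}
In this proof constants may depend on a lower bound for $\hat\rho$. By convexity, $(P-\hat\rho^\gamma)(\rho-\hat\rho)\ge\hat\rho^{\gamma-1}(\rho-\hat\rho)^2$. Since $\rho-\hat\rho$ has mean zero,
\[
\hat\rho^{\gamma-1}\|\rho-\hat\rho\|_2^2\le\io(P-P_*)(\rho-\hat\rho)=\io(\nu d-F)(\rho-\hat\rho).
\]
By \eqref{cons}, this gives $\|\rho-\hat\rho\|_2\le C(A+B)$. Likewise $Y\le C(A^2+B^2)$. Let
\[
E=\io\Big(\frac12\rho|u|^2+\frac{P-\hat\rho^\gamma-\gamma\hat\rho^{\gamma-1}(\rho-\hat\rho)}{\gamma-1}\Big).
\]
As $\rho\le C$, the energy $E$ is comparable to $\|\sqrt\rho\,u\|_2^2+\|\rho-\hat\rho\|_2^2$. We have $E'=-A^2$ by \eqref{energy}, and $Y'+B^2\le C_0A^2$ by \eqref{first} and \eqref{unif}. So $L=(C_0+1)E+Y$ satisfies
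\[
L'\le-(A^2+B^2)\le-cL .
\]
Moreover $A^2\le2Y+2\io(P-\hat\rho^\gamma)^2/\nu\le CL$. This proves \eqref{decay} for $p\le2$. For $p>2$, interpolate with the $L^{2p}$ bounds on $\rho$ and $\nabla u$ that Lemma \ref{L6} gives for $t\ge1$.
\end{proof}

\subsection{A priori estimates (II): higher order estimates}

The remaining estimates are standard; compare \cite{HL}. Constants $\tilde C$ may also depend on $q$ and on upper bounds for $T$ and $\|\rho_0\|_{W^{1,q}}$, but not on $\inf\rho_0$.

\begin{lemma}\label{L8}
For $2<q<\infty$,
\begin{multline*}
\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+t\|u\|_{H^2}^2\big)\\
+\int_0^T\big(\|u\|_{W^{2,q}}^{1+1/q}+t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2+\|\sqrt\rho\,u_t\|_2^2\big)\,dt\le\tilde C .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\phi=e+\|G\|_{W^{1,q}}$, and fix $2/(q+1)<s<2/q$. H\"older's inequality and \eqref{gn} give $\|\rho a\|_q\le\tilde CB^sD^{1-s}$. So, by \eqref{G} and \eqref{cons},
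\[
\phi\le\tilde C\big(1+B+B^sD^{1-s}\big)\le\tilde C\,t^{-(1-s)/2}\big(1+B+\sqrt t\,D\big).
\]
The last factor is bounded in $L^2(0,T)$ by \eqref{unif}, and $t^{-(1-s)/2}\in L^{2(q+1)/(q-1)}(0,T)$. Hence
\begin{equation}\label{phi}
\int_0^T\big(\phi^{1+1/q}+t\phi^2\big)\,dt\le\tilde C .
\end{equation}

Let $y=e+\|\nabla\rho\|_q$. Differentiating \eqref{F} gives
\begin{equation}\label{dd}
|\nabla d|\le C|\nabla F|+C(1+|F|)|\nabla\rho| .
\end{equation}
Thus $\|u\|_{W^{2,q}}\le\tilde C\phi y$ by \eqref{dc}, and then $\|\nabla u\|_\infty\le\tilde C\phi\log\phi\,\log y$ by \eqref{bkm}. The continuity equation now yields
\[
y'\le\tilde C\big(\|\nabla u\|_\infty\,y+\|\nabla d\|_q\big)\le\tilde C\,(\phi\log\phi)\,y\log y .
\]
By \eqref{phi}, $y\le\tilde C$. This bounds $\rho_t=-u\cdot\nabla\rho-\rho d$ in $L^2$. It also gives $\|u\|_{W^{2,q}}\le\tilde C\phi$, so \eqref{phi} bounds the two terms containing this norm.

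Next, \eqref{dd}, \eqref{dc} and \eqref{cons} give $\|u\|_{H^2}\le\tilde C(1+B)$. Finally, $u_t-a=-u\cdot\nabla u-Q$ satisfies
\[
\|u_t-a\|_2\le C\|u\|_{H^2},\qquad \|u_t-a\|_{H^1}\le C\|u\|_{H^2}^2 .
\]
The remaining bounds therefore follow from \eqref{unif}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\textit{Step 1. Positive density.} We first show that the solution of Lemma \ref{Lloc} is global. Suppose that its maximal time $T^*$ is finite. Use Lemma \ref{L8} with $q=4$, and let constants in this step depend on the solution. Since $d\in L^1(0,T^*;L^\infty)$, the density is bounded below. On $[T^*/2,T^*)$ the quantities $B$, $\|u\|_{H^2}$ and $\|\nabla\rho\|_4$ are bounded, and \eqref{G} gives $\|F\|_{H^2}\le C(1+D)$. Differentiating \eqref{F} twice, we get
\[
\|\nabla^2d\|_2\le C\big(1+D+\|F\|_{W^{1,4}}\big)\big(1+\|\nabla^2\rho\|_2\big)\le C(1+D)\big(1+\|\nabla^2\rho\|_2\big).
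\]
The continuity equation then gives
\begin{align*}
\frac d{dt}\|\nabla^2\rho\|_2&\le C\big(\|\nabla u\|_\infty\|\nabla^2\rho\|_2+\|\nabla^2u\|_4\|\nabla\rho\|_4+\|\nabla^2d\|_2\big)\\
&\le C\big(1+D+\|u\|_{W^{2,4}}\big)\big(1+\|\nabla^2\rho\|_2\big).
\end{align*}
The coefficient is integrable on $[T^*/2,T^*)$, so $\|\rho\|_{H^2}$ stays bounded. Lemma \ref{Lloc} now extends the solution beyond $T^*$, a contradiction.

\medskip
\textit{Step 2. Existence.} If $\hat\rho=0$, the pair $(0,0)$ is a solution. Let $\hat\rho>0$, and choose smooth positive $\rho_0^j\to\rho_0$ in $W^{1,q}$.

Choose also smooth $u_0^j\to u_0$ in $H^1$ satisfying \eqref{bc}. To do so, approximate $u_0$ by a smooth tangent field $v$ and add
\[
\ell\,\chi(\ell/\delta)\,(\curl v+Kv_\tau)\,\tau ,
\]
where $\ell$ is the distance to $\partial\Omega$ and $\chi$ is a cut-off function with $\chi(0)=1$. The sum satisfies \eqref{bc}, and the added term is $O(\delta^{1/2})$ in $H^1$.

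By Step 1 these data give global solutions $(\rho^j,u^j)$, which obey Lemmas \ref{L6}--\ref{L8} uniformly in $j$. In particular $\rho^ju^j$ is bounded in $L^\infty(0,T;H^1)$, and its time derivative is bounded in $L^2(0,T;L^{3/2})$. By the Aubin-Lions lemma \cite{Sim}, a subsequence satisfies, for all $0<t_0<T$,
\[
\rho^j\to\rho\ \text{ in }C(\overline\Omega\times[0,T]),\quad u^j\to u\ \text{ in }C([t_0,T];H^1),\quad \rho^ju^j\to\rho u\ \text{ in }C([0,T];L^2).
\]
Together with weak convergence in the spaces of Lemma \ref{L8}, this shows that $(\rho,u)$ solves \eqref{ns}--\eqref{bc}. The bounds in \eqref{class}, \eqref{bound} and \eqref{decay} follow by lower semicontinuity. Finally $\rho\in C([0,T];W^{1,q})$, because $\rho$ solves a linear continuity equation with datum in $W^{1,q}$ and a tangent velocity in $L^1(0,T;W^{2,q})$.

\medskip
\textit{Step 3. Uniqueness.} Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be solutions in the class \eqref{class} with the same data. Put $r=\rho-\tilde\rho$ and $w=u-\tilde u$, and let constants depend on both solutions and on $T$. From $r_t+\dv(r\tilde u)+\dv(\rho w)=0$ we get
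\[
\frac d{dt}\|r\|_2\le C\|\nabla\tilde u\|_\infty\|r\|_2+C\|w\|_{H^1},\qquad\text{hence}\qquad \|r(t)\|_2^2\le Ct\int_0^t\|w\|_{H^1}^2\,ds .
\]
Subtract the two identities \eqref{weak} with $v=w$. The difference of the inertial terms is
\[
\rho(w_t+u\cdot\nabla w)+\rho w\cdot\nabla\tilde u+r(\tilde u_t+\tilde u\cdot\nabla\tilde u),
\]
and the differences of $\nu$ and of $P$ are $O(|r|)$. So \eqref{coer} and Young's inequality give
\[
\frac d{dt}\|\sqrt\rho\,w\|_2^2+c\|w\|_{H^1}^2\le C\|\nabla\tilde u\|_\infty\|\sqrt\rho\,w\|_2^2+C\big(1+\|\nabla\tilde u\|_\infty^2+\|\tilde u_t\|_{H^1}^2\big)\|r\|_2^2 .
\]
Thus $\Psi=\|\sqrt\rho\,w\|_2^2+c\int_0^t\|w\|_{H^1}^2ds$ satisfies
\[
\Psi'\le C\big(1+\|\nabla\tilde u\|_\infty+t\|\nabla\tilde u\|_\infty^2+t\|\tilde u_t\|_{H^1}^2\big)\Psi ,
\]
and the coefficient is integrable by \eqref{class}. As $t\to0$, we have $\rho w=\rho u-\tilde\rho\tilde u-r\tilde u\to0$ in $L^2$, so $\Psi(0+)=0$. Gronwall's inequality gives $w=0$, and then $r=0$. This proves Theorem \ref{T2}. \hfill$\Box$

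\begin{remark}\label{Rmass}
The rate $\alpha$ must depend on the mass. Let $\hat\rho>0$, let $\rho_0$ vanish on a nonempty open set $V_0$, and let $V_t$ be the image of $V_0$ under the flow. On $V_t$ we have $\rho=0$ and $2\mu d=F-P_*$. By \eqref{G}, \eqref{unif} and \eqref{decay}, $\int_1^\infty\|F\|_\infty^2dt<\infty$ and $P_*\to\hat\rho^\gamma$. Hence
\[
\|\rho(t)-\hat\rho\|_1\ge\hat\rho\,|V_t|\ge\exp\Big(-\frac{\hat\rho^\gamma}{2\mu}\,t-o(t)\Big),
\]
which forces $\alpha\le\hat\rho^\gamma/(2\mu)$. Here $\hat\rho$ can be arbitrarily small while $\|\rho_0\|_\infty=1$ and $u_0=0$.
\end{remark}

\end{document}
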